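\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{A short proof of the decomposition theorem\\ for Jones' set function $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Camargo and Uzc\'ategui proved that if Jones' set function $\T$ is continuous on
a continuum $X$, then $\D=\{\T(\{x\}):x\in X\}$ is a continuous decomposition of
$X$ with locally connected quotient, and they deduced a characterization of the
continuity of $\T$. We give a short proof of both results that starts from the
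definition of $\T$. It also shows that continuity on singletons, with no
idempotence hypothesis, is enough for $\D$ to be a continuous decomposition.
\end{abstract}

\section{Introduction}

For a subset $A$ of a continuum $X$, let $\T(A)$ be the set of points $x$ such
that every subcontinuum having $x$ in its interior meets $A$. This set function
comes from the work of Jones on aposyndesis \cite{jones}, and the books
\cite{topics} and \cite{book} describe its theory. It maps the hyperspace $2^X$
of nonempty closed subsets of $X$ into itself. Bellamy \cite{bellamy70} began the
study of the continua for which this map is continuous.

These continua are described by the family $\D=\{\T(\{x\}):x\in X\}$. Bellamy
\cite[Theorem 5]{bellamy83} observed that $\T$ is continuous if it has the form
$A\mapsto f^{-1}(f(A))$ for a monotone open map $f$ onto a locally connected
continuum. Mac\'ias \cite{macias07} obtained the converse under the assumption
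that $\D$ is a decomposition. Camargo and Uzc\'ategui \cite{CU} completed the
picture by proving that this assumption always holds when $\T$ is continuous.

Their proof, the simplest we know of, studies the union $M$ of the minimal
members of $\D$. It needs Bellamy's theorem that continuity implies idempotence,
and a theorem of Mac\'ias that provides minimal members
\cite[Theorem 3.7]{macias07}. One shows that $M$ is closed, and then that $M=X$,
arguing separately for $M$ connected and $M$ disconnected. Local connectedness
of the quotient and the formula for $\T(A)$ are then taken from
\cite[Theorem 3.4]{macias07} and
\cite[Corollaries 3.1.46 and 3.2.15]{topics}.

The proof given here uses no minimal members, has no such division into cases,
and assumes no earlier result about $\T$. If $z\in\T(\{y\})$ but
$y\notin\T(\{z\})$, we write down a closed neighborhood of $z$ that omits $y$
and check that it is connected, which is absurd (Theorem \ref{decomposition}).
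Only continuity on singletons is used, so the idempotence hypothesis of
\cite[Theorem 3.4]{CU} can be dropped. A second short argument gives the formula
for $\T(A)$ (Theorem \ref{formula}). The main results of \cite{CU} follow at once
(Theorems \ref{main} and \ref{characterization}).

Several ingredients are borrowed. Lemma \ref{splitting} is a classical fact,
proved here for completeness. Lemma \ref{transitive} is the one-point case of
Bellamy's argument for idempotence \cite{bellamy70}. The end of the proof of
Theorem \ref{decomposition} condenses an idea that Camargo and Uzc\'ategui apply
to $M$: a separation of a set that meets every member of $\D$ conflicts with the
connectedness of $X$. Once $\D$ is known to be a decomposition, Theorem
\ref{formula} is also known, by the corollaries of \cite{topics} just cited. In
its proof, the reduction to finite sets and the alternative behind Claim
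\ref{boundary} are ideas that we recall from Bellamy's treatment of point
$\T$-symmetric continua in \cite{bellamy70}.

\section{Preliminaries}

By a \textit{continuum} we mean a nonempty, compact, connected metric space. We
write $\overline{S}$, $S^{\circ}$ and $\partial S$ for the closure, interior and
boundary of $S\subseteq X$. A map is \textit{monotone} if its fibers are
connected. A partition of $X$ into nonempty sets is called a
\textit{decomposition}, and it is \textit{continuous} when its quotient map is
open and closed. The quotient of a continuum by a continuous decomposition is a
continuum \cite[Chapter 3]{nadler}. We shall use the boundary bumping theorem: if
$C$ is a proper closed subset of a continuum $W$, then each component of $C$
meets the boundary of $C$ in $W$ \cite[Chapter 5]{nadler}.

The hyperspace $2^X$ carries the Hausdorff metric. The finite sets are dense in
it, and the connected sets form a closed subset of it. A function
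$\Phi\colon Z\to 2^X$ is continuous if and only if the set
$\{z:\Phi(z)\cap S\neq\emptyset\}$ is open for each open $S\subseteq X$ and closed
for each closed $S\subseteq X$. In particular, for an open map $f\colon X\to Y$
between continua,
\begin{equation}\label{saturation}
A\mapsto f^{-1}(f(A))\ \text{ is continuous on }2^X.
\end{equation}
Indeed, $f^{-1}(f(A))$ meets $S$ exactly when $A$ meets $f^{-1}(f(S))$, and the
latter set is open or closed whenever $S$ is.

\begin{definition}
A \textit{continuum neighborhood} of $x\in X$ is a subcontinuum $W$ of $X$ with
$x\in W^{\circ}$. For $A\subseteq X$,
$$\T(A)=\{x\in X:\text{every continuum neighborhood of $x$ meets }A\}.$$
\end{definition}

Directly from the definition, $\T(A)$ is a closed set containing $A$, $\T$
preserves inclusions, and $\T(\emptyset)=\emptyset$. We abbreviate $\T(\{x\})$ to
$\T(x)$. We call $\T$ \textit{continuous} if $\T\colon 2^X\to 2^X$ is continuous,
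and \textit{continuous on singletons} if $x\mapsto\T(x)$ is continuous.

\begin{lemma}\label{splitting}
Let $X$ be a continuum and let $A\subseteq X$. If $\T(A)$ is disconnected, then
$A$ is the union of two disjoint nonempty sets $A_1$ and $A_2$ with
$\T(A)=\T(A_1)\cup\T(A_2)$. In particular, $\T(x)$ is connected for each
$x\in X$.
\end{lemma}

\begin{proof}
Write $\T(A)=P_1\cup P_2$, with $P_1$ and $P_2$ closed, disjoint and nonempty,
and put $A_i=A\cap P_i$. It is enough to show that $P_i\subseteq\T(A_i)$, and we
may take $i=1$.

Suppose that $p\in P_1$ has a continuum neighborhood $W$ missing $A_1$. Take an
open set $U\supseteq P_1$ with $\overline{U}\cap P_2=\emptyset$. The compact set
$\partial U$ misses $\T(A)$, so it is covered by finitely many continua
$K_1,\dots,K_m$ that miss $A$. Then
$L=(W\cap\overline{U})\cup K_1\cup\dots\cup K_m$ is a closed neighborhood of $p$
missing $A$. Either $W\cap\overline{U}=W$ or, by boundary bumping, each component
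of $W\cap\overline{U}$ meets $\partial U$. Hence $L$ has finitely many
components, and the one containing $p$ is a continuum neighborhood of $p$. This
contradicts $p\in\T(A)$.
\end{proof}

\section{Main results}

We first show that $\D=\{\T(x):x\in X\}$ is a decomposition, then compute $\T(A)$
from $\D$, and finally derive the theorems of \cite{CU}. For $S\subseteq X$, let
$$S^*=\{x\in X:\T(x)\cap S\neq\emptyset\}.$$
Note that $S\subseteq S^*$ and that $*$ preserves unions and inclusions.
Continuity of $\T$ on singletons means precisely that
\begin{equation}\label{star}
S^*\text{ is open if $S$ is open, and $S^*$ is closed if $S$ is closed.}
\end{equation}

\begin{lemma}\label{transitive}
Let $X$ be a continuum for which $\T$ is continuous on singletons. If
$y\in\T(x)$, then $\T(y)\subseteq\T(x)$. Consequently, $S^{**}=S^*$ for each
$S\subseteq X$.
\end{lemma}

\begin{proof}
Let $W$ be a continuum neighborhood of a point $z\in\T(y)$. The set
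$(W^{\circ})^*$ is open and contains $y$, and it lies in $W$ by the definition of
$\T$. So $W$ is a continuum neighborhood of $y\in\T(x)$, and therefore $x\in W$.
Thus $z\in\T(x)$.
\end{proof}

\begin{theorem}\label{decomposition}
Let $X$ be a continuum for which $\T$ is continuous on singletons. Then $\D$ is a
continuous decomposition of $X$ into continua.
\end{theorem}

\begin{proof}
We show that $z\in\T(y)$ implies $y\in\T(z)$. Suppose not. Choose an open set $V$
with $y\in V$ and $\overline{V}\cap\T(z)=\emptyset$, and put
$$U=X\setminus(\overline{V})^*,\qquad F=(X\setminus U^*)\cup(X\setminus V^*).$$
By \eqref{star}, $U$ is open and $F$ is closed. We have $z\in U\subseteq F$ and
$y\in U^*\cap V^*$, so $F$ is a neighborhood of $z$ that omits $y$. Since
$z\in\T(y)$, the set $F$ cannot be connected. Write $F=P\cup Q$, with $P$ and $Q$
closed, disjoint and nonempty. Then:
\begin{enumerate}
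\item[(a)] $P^*\cup Q^*=X$. Indeed, $F$ contains $U$ and $X\setminus U^*$, so
$F^*$ contains $U^*$ and $X\setminus U^*$.
\item[(b)] $P\cap Q^*=Q\cap P^*=\emptyset$. Indeed, $U^{**}=U^*$ and $V^{**}=V^*$
give $\T(x)\subseteq F$ for each $x\in F$. Being connected, $\T(x)$ lies in
whichever of $P$ and $Q$ contains $x$.
\end{enumerate}
Hence $P\subseteq X\setminus Q^*\subseteq P^*$. Applying $*$ and using
$P^{**}=P^*$, we get
$$P^*=(X\setminus Q^*)^*.$$
By \eqref{star}, the left side is closed and the right side is open. This set
contains $P$ and misses $Q$, contrary to the connectedness of $X$.

By Lemma \ref{transitive}, it follows that $\T(z)=\T(y)$ whenever $z\in\T(y)$. So
$\D$ is a decomposition, and its members are continua by Lemma \ref{splitting}.
If $q\colon X\to X/\D$ is the quotient map, then
\begin{equation}\label{classes}
S^*=\bigcup_{x\in S}\T(x)=q^{-1}(q(S)),
\end{equation}
so \eqref{star} says that $q$ is open and closed.
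\end{proof}

\begin{theorem}\label{formula}
Let $X$ be a continuum for which $\T$ is continuous. Then $\T(A)=A^*$ for each
$A\in 2^X$.
\end{theorem}

\begin{proof}
By \eqref{saturation} and \eqref{classes}, both sides are continuous in $A$. So
if the equality fails, it fails for a finite set. Let $n$ be the least size of
such a set; by \eqref{classes}, $n\geq 2$. For $u\in X^n$, we apply $\T$ and $*$
to the set of coordinates of $u$, so that
$u^*=\T(u_1)\cup\dots\cup\T(u_n)\subseteq\T(u)$. The set
$$\Omega=\{u\in X^n:\T(u)\neq u^*\}$$
is nonempty and open. Let $G$ be the set of first coordinates of its points. Then
$G$ is open and, since $\Omega$ is invariant under permutations, $G$ contains all
coordinates of points of $\Omega$.

\begin{claim}\label{boundary}
If $u\in\overline{\Omega}$, then $\T(u)$ is connected. If
$u\in\overline{\Omega}\setminus\Omega$, then $\T(u)=\T(u_1)$.
\end{claim}

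If $\T(u)$ is disconnected, then Lemma \ref{splitting} and the minimality of $n$
give $\T(u)=u^*$. So $\T(u)$ is connected for $u\in\Omega$ and, by continuity,
for $u\in\overline{\Omega}$. If moreover $u\notin\Omega$, this connected set is
the union of the closed sets $\T(u_1),\dots,\T(u_n)$, any two of which are equal
or disjoint. Hence they are all equal, and Claim \ref{boundary} follows.

\begin{claim}\label{neighborhood}
If $g\in G$ and $O$ is an open set containing $\T(g)$, then there is a
subcontinuum $W\subseteq\overline{O}$ with $\T(g)\subseteq W^{\circ}$.
\end{claim}

The open set $E=\{v\in X^{n-1}:(g,v)\in\Omega\}$ is nonempty and omits
$(g,\dots,g)$. As $X^{n-1}$ is connected, there is $w\in\overline{E}\setminus E$,
and $\T(g,w)=\T(g)\subseteq O$ by Claim \ref{boundary}. By continuity, we may fix
$v\in E$ with $\T(g,v)\subseteq O$. Then
$$N=\{x\in X:(x,v)\in\Omega\text{ and }\T(x,v)\subseteq O\}$$
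is an open set containing $g$. The sets $\T(x,v)$, $x\in N$, are connected and
all contain $v_1$, so the closure $W$ of their union is a continuum in
$\overline{O}$. By \eqref{classes}, $W$ contains the open set
$N^*\supseteq\T(g)$. Claim \ref{neighborhood} follows.

\medskip

Now fix $u\in\Omega$. The set $u^*$ is a nonempty proper closed subset of the
connected set $\T(u)$, so it is not open in $\T(u)$. Since it lies in the open
set $G^*$, there is a point $p\in(\T(u)\cap G^*)\setminus u^*$. Take
$g\in G\cap\T(p)$. As $p\notin u^*$, the set $\T(g)=\T(p)$ contains no coordinate
of $u$, and neither does the closure of some open set $O\supseteq\T(g)$. Claim
\ref{neighborhood} gives a continuum neighborhood of $p$ that contains no
coordinate of $u$. This contradicts $p\in\T(u)$.
\end{proof}

The next three statements are Theorem 3.7, Corollary 3.8 and Theorem 3.11 of
\cite{CU}.

\begin{theorem}\label{main}
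Let $X$ be a continuum for which $\T$ is continuous. Then $\D$ is a continuous
decomposition of $X$, and $X/\D$ is a locally connected continuum.
\end{theorem}

\begin{proof}
In view of Theorem \ref{decomposition}, only local connectedness remains. Let $O$
be open in $X/\D$ and let $q(p)\in O$. The closed set $A=X\setminus q^{-1}(O)$
satisfies $\T(A)=A^*=A$ by Theorem \ref{formula} (trivially so if it is empty).
Thus $p$ has a continuum neighborhood $W\subseteq q^{-1}(O)$. Since $q$ is open,
$q(W)$ is a connected neighborhood of $q(p)$ inside $O$. Hence the components of
every open set $O$ are open.
\end{proof}

Continuity on singletons would not suffice here. The suspension of the Cantor set
has $\T(x)=\{x\}$ for every $x$, and it is not locally connected.

\begin{corollary}
Let $X$ be a continuum for which $\T$ is continuous, and let $A,B\in 2^X$. Then
$\T(A\cup B)=\T(A)\cup\T(B)$, and $\T(A)$ meets $B$ if and only if $\T(B)$ meets
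$A$. That is, $X$ is $\T$-additive and $\T$-symmetric.
\end{corollary}

\begin{proof}
Both assertions follow from $\T(A)=q^{-1}(q(A))$.
\end{proof}

\begin{theorem}\label{characterization}
For a continuum $X$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\T$ is continuous.
\item[(2)] There is a monotone open map $f$ from $X$ to a locally connected
continuum such that $\T(A)=f^{-1}(f(A))$ for all $A\in 2^X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $f=q$ satisfies (2), by Theorems \ref{decomposition},
\ref{formula} and \ref{main}. The converse follows from \eqref{saturation}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bellamy70} D. P. Bellamy, \textit{Continua for which the set function
$T$ is continuous}, Trans. Amer. Math. Soc. 151 (1970), 581--587.

\bibitem{bellamy83} D. P. Bellamy, \textit{Some topics in modern continua
theory}, in: Continua, Decompositions, Manifolds (Austin, Tex., 1980), Univ.
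Texas Press, Austin, 1983, 1--26.

\bibitem{CU} J. Camargo and C. Uzc\'ategui, \textit{Continuity of the Jones' set
function $\T$}, Proc. Amer. Math. Soc. 145 (2017), 893--899. Statement numbers
refer to arXiv:1511.07083.

\bibitem{jones} F. B. Jones, \textit{Concerning non-aposyndetic continua}, Amer.
J. Math. 70 (1948), 403--413.

\bibitem{topics} S. Mac\'ias, \textit{Topics on Continua}, Chapman \& Hall/CRC,
Boca Raton, 2005.

\bibitem{macias07} S. Mac\'ias, \textit{A decomposition theorem for a class of
continua for which the set function $T$ is continuous}, Colloq. Math. 109 (2007),
163--170.

\bibitem{book} S. Mac\'ias, \textit{Set Function $\T$: An Account on F. B. Jones'
Contributions to Topology}, Springer, Cham, 2021.

\bibitem{nadler} S. B. Nadler, Jr., \textit{Continuum Theory: An Introduction},
Marcel Dekker, New York, 1992.

\end{thebibliography}

\end{document}
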